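\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\sz}{t}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Counting algebraic relations: a short proof]
{A short proof of the counting theorem for algebraic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subseteq\CC^n$ be a compact piece of a trajectory of a
polynomial vector field with the arithmetic $D$-property, and let
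$k<\sqrt n-1$. Binyamini, Hirata-Kohno, Kawashima and Salant proved that
polynomially many exponentially small balls cover all points where $\Gamma$
meets a $k$-dimensional variety of bounded degree and height. We give a short
proof, in which division with remainder and a count of subset sums take the
place of Philippon's criterion for algebraic independence. We also include
proofs of the two arithmetic estimates that the argument shares with the
original one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Synopsis}

The Pila--Wilkie theorem \cite{PW} and its polylogarithmic refinement
\cite{BNZ} bound the number of rational points on a transcendental set.
Binyamini, Hirata-Kohno, Kawashima and Salant \cite{BHKS} conjectured similar
bounds for points lying on $k$-dimensional varieties of bounded degree and
height. Their main theorem proves a covering version of this conjecture for
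trajectories of vector fields, in the range $k<\sqrt n-1$.

Their proof quotes three substantial results: Nesterenko's bound for the
arithmetic Hilbert function, the Lower Bound Theorem of Binyamini and Salant,
and Philippon's criterion. The criterion is adapted to a finite range of
scales and then applied with a system of ten parameters.

We show that the criterion can be dropped. Nesterenko's bound, which is
needed anyway to construct the auxiliary polynomials, also supplies the final
contradiction. The resulting proof occupies \S\ref{sec:criterion} and
\S\ref{sec:main} and has one parameter to choose. So that no part of the
difficulty is left in a citation, \S\ref{sec:estimates} proves the other two
results from classical facts about Chow forms.

\subsection{Preliminaries}\label{sec:prelim}

The setting is that of \cite{BHKS}. Fix a number field $K\subset\CC$ and a
vector field $\xi$ on $\CC^n$ with coefficients in $K[x]=K[x_1,\dots,x_n]$.
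Write $D_r=\{|z|<r\}$. Fix a continuous map $\gamma:\overline{D_1}\to\CC^n$,
holomorphic in $D_1$, such that $\xi(\gamma(z))=\chi(z)\gamma'(z)$ for some
scalars $\chi(z)$, and put $\Gamma=\gamma(\overline{D_{1/e}})$. We take
$\gamma$ non-constant, since a single point needs no counting. The letter $C$
stands for positive constants depending only on $\xi,\gamma,K$, and may change
at each occurrence.

Varieties are pure-dimensional. The \emph{size} of $p\in\Z[x]$ is
$\sz(p)=\deg p+\hh(p)$, where $e^{\hh(p)}$ is the largest modulus of a
coefficient, and $\sz(0)=0$. The sum of the moduli of the coefficients is
submultiplicative and at most $e^{n\deg p+\hh(p)}$, so
\begin{equation}\label{eq:product}
  \sz(p_1\cdots p_m)\le(n+1)\big(\sz(p_1)+\dots+\sz(p_m)\big).
\end{equation}
The size of a variety is $\sz(V)=\deg V+\hh(V)$, where $\hh(V)$ is the
logarithmic height of its Chow form. We put
\[
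  \ord_\Gamma p=-\log\max_{\omega\in\Gamma}|p(\omega)|,\qquad
  \ord_\Gamma V=-\log\max_{\omega\in\Gamma}|V(\omega)|,
\]
where $|V(\omega)|$ is Nesterenko's absolute value of $V$ at $\omega$,
recalled in \S\ref{sec:value}. Throughout the paper we assume the
\emph{arithmetic $D$-property}: every irreducible $K$-variety $V$ lying in a
proper $\xi$-invariant subvariety of $\CC^n$ satisfies
\[
  \ord_\Gamma V\le C\,\sz(V)^{n/\codim V}.
\]

\subsection{Main result}

Let $\Gamma(k,g,h)$ be the set of points of $\Gamma$ that lie on a
$k$-dimensional variety $V$ over $\Q$ with $\deg V\le g$ and $\hh(V)\le h$.
Define $\Gamma_k(T)$ in the same way by the condition $\sz(V)\le T$.

\begin{Thm}[{\cite[Theorem 4]{BHKS}}]\label{thm:main}
Let $k<\sqrt n-1$ and $g,h,\rho\ge1$. Then $\Gamma(k,g,h)$ can be covered by
at most $(g+h)^{C\rho}$ balls of radius $e^{-(g+h)^\rho}$.
\end{Thm}

One may also allow varieties over $\overline\Q$, with conjugates counted in
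the degree, as in the introduction of \cite{BHKS}. Passing to the union of the
conjugates changes $g+h$ at most polynomially, which affects only $C$. We
prove the following explicit form.

\begin{Thm}\label{thm:explicit}
Suppose that $\Delta:=n-(k+1)^2>0$, and let $T,\lambda\ge1$. There is a union
$\mathcal U$ of at most
\[
  C\,(T^{k+2}\lambda^k)^{n/\Delta}
\]
discs of radius $e^{-\lambda}$ such that
$\Gamma_k(T)\subseteq\gamma(\mathcal U\cap\overline{D_{1/e}})$.
\end{Thm}

Since $\gamma$ is Lipschitz on $\overline{D_{1/e}}$, Theorem~\ref{thm:main}
follows by taking $T=g+h\ge2$ and $\lambda=T^\rho+C$. The appendix treats the
explicit exponents stated in \cite[\S6.2]{BHKS}.

\subsection{Two estimates, and earlier work}

The following two results are quoted in \cite{BHKS}. We prove them in
\S\ref{sec:estimates}.

\begin{Prop}[Nesterenko, cf.\ {\cite[Theorem 3]{N85}}]\label{prop:count}
Let $V\subseteq\CC^n$ be a $d$-dimensional variety over $\Q$, and let $L\ge1$.
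The polynomials $p\in\Z[x]$ with $\sz(p)\le L$ have at most
$\exp(C\,\sz(V)L^{d+1})$ distinct restrictions to $V$.
\end{Prop}

\begin{Prop}[Binyamini--Salant \cite{BS}]\label{prop:lower}
Every non-zero $p\in\Z[x]$ satisfies $\ord_\Gamma p\le C\,\sz(p)^n$.
\end{Prop}

The auxiliary polynomials and exceptional discs of
\S\ref{sec:aux}--\ref{sec:construction} are those of \cite{BHKS}. Our
contribution is the way they are used, in \S\ref{sec:criterion} and
\S\ref{sec:completing}. Proposition~\ref{prop:criterion} is an elementary
relative of the criteria with two-sided bounds of Nesterenko \cite{N83} and
Philippon \cite{Ph}. In a similar spirit, Fischler and Zudilin \cite{FZ}
proved Nesterenko's linear independence criterion by geometry of numbers, and
Chantanasiri \cite{Cha} derived criteria for algebraic independence from
linear ones.

We claim no new strategy in \S\ref{sec:estimates}.
Proposition~\ref{prop:count} is proved by the usual packing argument for
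lattice points. The proof of Proposition~\ref{prop:lower} is a condensed form
of the induction in \cite{BS}, which adapts Nesterenko's method for
multiplicity estimates \cite{N96}. The use of averages to handle reducible
cycles also comes from \cite{BS}.

\subsection{Sketch of the proof}

Ignore powers of $T$ and $\lambda$. If $\Gamma_k(T)$ is large, then for each
$N\le M$ some polynomial $p_N$ of size $N$ has $N^{n-k}$ zeros on $\Gamma$.
At a point $\omega$ not too close to a zero of any $p_N$, the number
$-\log|p_N(\omega)|$ lies between $N^{n-k}$ and $N^n$.

Use these numbers, for $N=M,M/2,M/4,\dots$, as the denominations of coins.
Any amount up to $M^n$ can be paid approximately with $N^k$ coins of each
kind. So products of the $p_N$ of size $L=M^{k+1}$ attain $M^n$ different
orders of magnitude at $\omega$, and their subset sums take $2^{M^n}$ values.
If $\omega$ lies on a $k$-dimensional variety, there are only $\exp(L^{k+1})$
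values available. This forces $n\le(k+1)^2$.

\section{A Transcendence Criterion by Counting Values}\label{sec:criterion}

For a fixed point $\omega\in\CC^n$ we write $v(q)=-\log|q(\omega)|$.

\begin{Prop}\label{prop:criterion}
Let $\omega$ lie on a $k$-dimensional variety $V$ over $\Q$. Let $L\ge1$ and
$0\le S\le e^L$. Suppose that for every $y\in[0,S]$ there is $q\in\Z[x]$ with
\[
  \sz(q)\le L,\qquad y-L\le v(q)\le y .
\]
Then $S\le C\,\sz(V)L^{k+1}$.
\end{Prop}

\begin{proof}
We may assume that $m=\lfloor(S-L)/2\rfloor$ is positive. For $1\le i\le m$,
the hypothesis with $y=2i+L$ gives $q$ with $2i\le v(q)\le 2i+L$. Multiply
$q$ by the least of $1,2,4,\dots$ that makes $v$ at most $2i+1$. This factor
is at most $e^L$, and the resulting polynomial $q_i$ satisfies
\[
  \deg q_i\le L,\qquad \hh(q_i)\le2L,\qquad 2i\le v(q_i)\le2i+1 .
\]
Thus $0<|q_{i+1}(\omega)|\le e^{-1}|q_i(\omega)|$, and each $|q_i(\omega)|$
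exceeds the sum of all the later ones. The $2^m$ subset sums of
$q_1,\dots,q_m$ therefore take distinct values at $\omega$. Their sizes are at
most $3L+\log m\le4L$, so Proposition~\ref{prop:count} gives
$m\le C\,\sz(V)L^{k+1}$. Finally $S\le2m+L+2$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\subsection{Auxiliary results}\label{sec:aux}

Both lemmas are standard; compare \cite[\S5.2]{BHKS} and
\cite[Lemmas 1 and 3]{IY}.

\begin{Lem}\label{lem:siegel}
Let $V_1,\dots,V_s$ be varieties over $\Q$ of dimension $d<n$. Some non-zero
$p\in\Z[x]$ with $\sz(p)\le C\big(\sum\sz(V_i)\big)^{1/(n-d)}$ vanishes on all
of them.
\end{Lem}

\begin{proof}
For an integer $N\ge1$, there are at least $\exp(N^{n+1}/n!)$ polynomials of
degree at most $N$ with integer coefficients in $[0,e^N]$. By
Proposition~\ref{prop:count} they have at most
$\exp(CN^{d+1}\sum\sz(V_i))$ restrictions to $\bigcup V_i$. Once
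$N^{n-d}>C\sum\sz(V_i)$, two of them have the same restriction. Take their
difference.
\end{proof}

\begin{Lem}\label{lem:analytic}
Let $f\not\equiv0$ be holomorphic in $D_1$ with $|f|\le1$, and let $e^{-b}$ be
the maximum of $|f|$ on $\overline{D_{1/e}}$. Let $z_1,\dots,z_s$ be the zeros
of $f$ in $\overline{D_{1/2}}$, with multiplicity. Then $s\le Cb$, and
\[
  -\log|f(z)|\le Cb+\sum_{i=1}^s\log\frac1{|z-z_i|}
  \qquad(z\in\overline{D_{1/e}}).
\]
\end{Lem}

\begin{proof}
Write $f=\phi\prod_i\frac{z-z_i}{1-\bar z_iz}$. The maximum principle gives
$|\phi|\le1$. On $\overline{D_{1/e}}$ the $i$th factor has modulus between
$|z-z_i|/2$ and $3/4$. Hence $e^{-b}\le(3/4)^s$. The function $-\log|\phi|$ is
non-negative and harmonic in $D_{1/2}$, and is at most $b$ at some point of
$\overline{D_{1/e}}$. By Harnack's inequality it is at most $Cb$ on all of
$\overline{D_{1/e}}$.
\end{proof}

\subsection{Construction of auxiliary polynomials}\label{sec:construction}

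We begin the proof of Theorem~\ref{thm:explicit}. Let $M$ be the least power
of $2$ with
\begin{equation}\label{eq:M}
  M^\Delta\ge A\,T^{k+2}\lambda^k .
\end{equation}
Here $A$ is a large constant, fixed at the end, and the constants below do not
depend on it. It is enough to find a cover by $CM^n$ discs. So we may assume
that $\Gamma_k(T)$ has at least $M^n$ points.

Let $T^{1/(n-k)}\le N\le M$. Choose $\lceil N^{n-k}/T\rceil$ points of
$\Gamma_k(T)$, and through each a $k$-dimensional variety over $\Q$ of size at
most $T$. Lemma~\ref{lem:siegel} gives a non-zero $p_N\in\Z[x]$ with
$\sz(p_N)\le CN$ that vanishes at these points.

The function $f_N=e^{-CN}p_N\circ\gamma$ is bounded by $1$ on $D_1$. In the
notation of Lemma~\ref{lem:analytic} it has $b=\ord_\Gamma p_N+CN$, which is
at most $CN^n$ by Proposition~\ref{prop:lower}. Counting its zeros gives
\[
  N^{n-k}/T\le C(\ord_\Gamma p_N+CN).
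\]
Hence $\ord_\Gamma p_N\ge N^{n-k}/(CT)$ whenever $N^{n-k-1}\ge C_0T$, for a
suitable constant $C_0\ge1$. Let $N_0$ be the least power of $2$ satisfying
this last inequality. Since $1\le\Delta\le n-k-1$, for $A\ge C_0$ we have
\begin{equation}\label{eq:N0}
  N_0\le M,\qquad N_0^{\,n}\le CTN_0^{\,k+1}.
\end{equation}

From now on $N$ runs over the powers of $2$ in $[N_0,M]$. Let $\mathcal U$ be
the union of the discs of radius $e^{-\lambda}$ centred at the zeros of the
$f_N$ in $\overline{D_{1/2}}$. By Lemma~\ref{lem:analytic} there are at most
$C\sum N^n\le CM^n$ such discs. If $\omega=\gamma(z)$ with
$z\in\overline{D_{1/e}}\setminus\mathcal U$, the same lemma bounds $v(p_N)$
from above. Altogether, for some constant $C_1$,
\begin{equation}\label{eq:twosided}
  \sz(p_N)\le C_1N,\qquad
  \frac{N^{n-k}}{C_1T}\le v(p_N)\le C_1\lambda N^n .
\end{equation}

\subsection{Completing the proof}\label{sec:completing}

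Suppose that such a point $\omega$ belongs to $\Gamma_k(T)$. Put
$S=C_1\lambda M^n$ and let $y\in[0,S]$. Starting from $y_{2M}=y$, divide with
remainder for $N=M,M/2,\dots,N_0$:
\[
  y_{2N}=a_N\,v(p_N)+y_N,\qquad a_N\in\Z_{\ge0},\quad 0\le y_N<v(p_N).
\]
By \eqref{eq:twosided} we have $y_{2N}\le C_1\lambda(2N)^n$, and therefore
$a_N\le C\lambda TN^k$. Put $q=\prod p_N^{a_N}$. By \eqref{eq:product} and
\eqref{eq:N0},
\begin{gather*}
  \sz(q)\le C\lambda T\sum N^{k+1}\le C\lambda TM^{k+1},\\
  0\le y-v(q)=y_{N_0}\le C_1\lambda N_0^{\,n}\le C\lambda TM^{k+1}.
\end{gather*}
So Proposition~\ref{prop:criterion} applies with $L=C\lambda TM^{k+1}$, where
we take $C$ large enough that $S\le e^L$. It gives
\[
  \lambda M^n\le CT\,(\lambda TM^{k+1})^{k+1},
  \qquad\text{that is,}\qquad M^\Delta\le C\,T^{k+2}\lambda^k .
\]
For $A$ large this contradicts \eqref{eq:M}. Hence
$\Gamma_k(T)\subseteq\gamma(\mathcal U\cap\overline{D_{1/e}})$, which proves
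Theorems~\ref{thm:explicit} and~\ref{thm:main}. \qed

\section{Proofs of the Two Estimates}\label{sec:estimates}

This section proves the two results that \cite{BHKS} takes from the
literature. We use Lemma~\ref{lem:siegel} only after
Proposition~\ref{prop:count} has been established.

\subsection{Relevant theorems from other works}

Polynomials here have a number of variables bounded in terms of $n$. Let
$\|P\|$ be the maximum of $|P|$ on the unit polydisc. For $P$ over $K$, let
$\hh(P)$ be the absolute logarithmic Weil height of the vector formed by $1$
and the coefficients, and put $\sz(P)=\deg P+\hh(P)$. This extends the earlier
definition. Liouville's inequality gives
\begin{equation}\label{eq:liouville}
  \big|\log\|P\|\big|\le C\,\sz(P)\qquad(P\ne0).
\end{equation}
For $\beta\in\CC^{n+1}$ we put $|\beta|=\sum|\beta_j|$.

We identify affine varieties with their closures in $\PP^n$. A \emph{cycle} is
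a sum $Z=\sum m_iV_i$ of irreducible $K$-subvarieties of $\PP^n$ of one
dimension $d$, with integers $m_i\ge1$. Its Chow form
$F=\prod F_{V_i}^{m_i}$ is a polynomial in the coefficients of $d+1$ linear
forms $u_0,\dots,u_d$, homogeneous of degree $D=\deg Z$ in each. Unless stated
otherwise we scale $F$ to have a coefficient equal to $1$, and then
$\sz(Z)=D+\hh(F)$. We use three classical facts.

\medskip\noindent\emph{Gelfond's inequality} \cite[\S1.6]{BG}.
If $P=\prod P_i$ over $\CC$, then $\prod\|P_i\|\le e^{C\deg P}\|P\|$. Together
with Gauss's lemma this gives
\begin{equation}\label{eq:additive}
  C^{-1}\sz(Z)\le\sum m_i\sz(V_i)\le C\,\sz(Z).
\end{equation}

\medskip\noindent\emph{The geometric Hilbert function} \cite{Ch}.
The restrictions of the forms of degree $L\ge1$ to a projective variety of
dimension $d$ and degree $D$ span a space of dimension at most
$D\binom{L+d}{d}$.

\medskip\noindent\emph{Poisson's formula for the resultant}
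(see \cite[Chapters 3 and 5]{NP} and \cite[\S1]{DKS}).
Let $Q$ be a form over $K$ of degree $N\ge1$ that vanishes on no component of
$Z$. The cycle $Z\cdot\dv Q$ has a suitably scaled Chow form $G$ over $K$ (a
non-zero constant if $d=0$) with the following property. For each value of
$u=(u_1,\dots,u_d)$ over an algebraically closed extension of $K$, there are
vectors $\beta_1,\dots,\beta_D$ in the affine cone over $Z$, possibly zero,
such that
\begin{equation}\label{eq:poisson}
  F(u_0,u)=\prod_{i=1}^D u_0(\beta_i),\qquad G(u)=\prod_{i=1}^D Q(\beta_i).
\end{equation}

\medskip
The arithmetic B\'ezout inequality follows. Let $|\cdot|_w$ denote the largest
absolute value of a coefficient at a place $w$ of $K$. Let $u$ range over the
unit polydisc at $w$, and bound $\prod|\beta_i|_w$ by Gauss's lemma or
Gelfond's inequality. This gives
\begin{equation}\label{eq:local}
  |G|_w\le|F|_w^N\,|Q|_w^D ,
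\end{equation}
with an extra factor $e^{CND}$ when $w$ is archimedean. Summing over $w$, for
$d\ge1$ we get
\begin{equation}\label{eq:bezout}
  \sz(Z\cdot\dv Q)\le\sz(G)\le C\,\sz(Z)\,\sz(Q).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:count}}

By \eqref{eq:additive} we may assume that $V$ is irreducible over $\Q$. We may
also take $L$ to be an integer. Work over $\Q$, scale $F$ to have coprime
integer coefficients, and homogenize all polynomials to degree $L$. Let
$|Q|_V$ be the maximum of $|Q(\beta)|$ over the $\beta$ in the cone over $V$
with $|\beta|=1$. This is a norm on the space of restrictions of real forms of
degree $L$, which has dimension at most $CDL^d$.

If $Q$ has integer coefficients and does not vanish on $V$, then $G$ has
integer coefficients by \eqref{eq:local}. By \eqref{eq:poisson} and Gelfond's
inequality,
\[
  1\le\|G\|\le|Q|_V^D\,\big(e^{CD}\|F\|\big)^L,
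  \qquad\text{so}\qquad |Q|_V\ge\epsilon:=e^{-CL\sz(V)/D}.
\]
The restrictions we are counting are thus $\epsilon$-separated points in a
ball of radius $e^{CL}$. Comparing volumes, their number is at most
$(1+2e^{CL}/\epsilon)^{CDL^d}\le\exp(C\,\sz(V)L^{d+1})$. \qed

\subsection{A derivative that leaves the ideal}

The next lemma is the form, due to \cite{BS}, of the key step in Nesterenko's
method.

\begin{Lem}\label{lem:derivative}
Let $V\subset\CC^n$ be an irreducible $K$-variety of codimension $r\ge1$ that
lies in no proper invariant variety, and let $\fp\subset K[x]$ be its ideal.
There is $E\in\fp$ with $\xi E\notin\fp$ and $\sz(E)\le C\,\sz(V)^{1/r}$.
\end{Lem}

\begin{proof}
Let $Q_1$ be a non-zero element of $\fp$ of least size $N$. Let $W\supseteq V$
be an irreducible $K$-variety of codimension $j\ge1$. The union of its
conjugates is defined over $\Q$ and has size at most $C\,\sz(W)$. So
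Lemma~\ref{lem:siegel} and the minimality of $N$ give
\begin{equation}\label{eq:minimal}
  N^j\le C\,\sz(W).
\end{equation}
By the case $W=V$, it is enough to find $E$ of size at most $CN$.

Suppose that $Q_1,\dots,Q_j\in\fp$ have size at most $CN$ and form a regular
sequence in the Cohen--Macaulay ring $K[x]_\fp$. Put $I=(Q_1,\dots,Q_j)$. Let
$\fq$ run over the minimal primes of $I$ contained in $\fp$, and put
$Z_j=\sum\ell_\fq W_\fq$, where $W_\fq$ is the variety of $\fq$ and $\ell_\fq$
is the length of $(K[x]/I)_\fq$. Since the sequence is regular, $Z_j$ is
obtained from $Z_{j-1}\cdot\dv Q_j$ by deleting the components that do not
contain $V$, where $Z_0=\PP^n$ \cite[Lemma 1.7.2]{Fu}. Hence
$\sum\ell_\fq\sz(W_\fq)\le CN^j$ by \eqref{eq:additive} and \eqref{eq:bezout}.
Comparing with \eqref{eq:minimal}, we find that $\ell:=\sum\ell_\fq\le C$.

No $W_\fq$ is invariant, so each $\fq$ contains some $P$ with
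$\xi P\notin\fq$. Then
\[
  P^\ell\in I\,K[x]_\fq,\qquad
  \xi^\ell(P^\ell)\equiv\ell!\,(\xi P)^\ell\not\equiv0\pmod\fq .
\]
By the Leibniz rule, $\fq$ does not contain all the polynomials $\xi^iQ_m$
with $0\le i\le\ell$ and $m\le j$. These polynomials have size at most $CN$.

If one of them is outside $\fp$, choose it with $i$ least and take
$E=\xi^{i-1}Q_m$. Otherwise consider their linear combinations. Each of the at
most $\ell$ primes $\fq$ excludes a proper subspace of coefficient vectors, so
some combination $Q_{j+1}$ with coefficients in $\{0,\dots,\ell\}$ lies in no
$\fq$. It belongs to $\fp$, has size at most $CN$, and extends the regular
sequence. A regular sequence in $K[x]_\fp$ has at most $r$ terms, so we find
$E$ within $r$ steps.
\end{proof}

\subsection{The value of a cycle at a point}\label{sec:value}

Let $\omega\in\gamma(\overline{D_1})$. Let $F_\omega$ be the polynomial in
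variables $a_{ij}$ obtained from $F$ by substituting
$u_i=\sum_{j=1}^na_{ij}(X_j-\omega_jX_0)$. We put
\[
  |Z(\omega)|=R^{-D}\,\|F_\omega\|/\|F\|,
\]
where the constant $R\ge1$ is so large that always $|Z(\omega)|\le1$.

Nesterenko \cite[Chapter 3, Definition 4.6]{NP} substitutes instead
$u_i=S_i\cdot(1,\omega)$ with generic skew-symmetric matrices $S_i$, uses the
largest coefficient as a norm, and normalizes by a power of the norm of
$(1,\omega)$. Either substitution is obtained from the other by a linear
substitution with bounded coefficients. So the two definitions differ by a
factor $e^{O(D)}$, which does not affect the $D$-property.

For $\beta\in\CC^{n+1}$, the linear polynomial $u_0(\beta)$ has norm $|\beta|$
before our substitution. After it, the norm is
\[
  \delta_\omega(\beta)=|\beta-\beta_0\cdot(1,\omega)| ,
\]
where $\beta_0$ is the $X_0$-coordinate of $\beta$. The next lemma is a case
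of the metric B\'ezout inequality, cf.\
\cite[Chapter 3, Proposition 4.11]{NP}.

\begin{Lem}\label{lem:metric}
Let $V$ be an irreducible $K$-variety of positive dimension. Let $E,Q$ be
forms over $K$ of degree $N$ and height at most $N$, such that $E$ vanishes on
$V$ and $Q$ does not. Put $Z=V\cdot\dv Q$. If $\omega\in\Gamma$ and
$|Q(1,\omega)|\le e^N|E(1,\omega)|$, then
\[
  |Z(\omega)|\le e^{CN\sz(V)}\,|V(\omega)| .
\]
\end{Lem}

\begin{proof}
Take $\beta$ in the cone over $V$ with $|\beta|=1$, and put
$\beta'=\beta_0\cdot(1,\omega)$. On a fixed ball containing both vectors, $E$
and $Q$ are $e^{CN}$-Lipschitz. Also $E(\beta)=0$ and
$|Q(\beta')|\le e^N|E(\beta')|$. It follows that
$|Q(\beta)|\le e^{CN}\delta_\omega(\beta)$. By homogeneity,
\[
  |Q(\beta)|\le e^{CN}\delta_\omega(\beta)\,|\beta|^{N-1}
\]
on the whole cone. Now apply \eqref{eq:poisson} with $u_1,\dots,u_d$ given by
the substitution above, where $|a_{ij}|\le1$. Gelfond's inequality gives
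\[
  \prod\delta_\omega(\beta_i)\le e^{CD}\|F_\omega\|,\qquad
  \prod|\beta_i|\le e^{CD}\|F\|\le e^{C\sz(V)} .
\]
Hence $\|G_\omega\|\le e^{CN\sz(V)}\|F_\omega\|$. Finally
$\|F\|/\|G\|\le e^{CN\sz(V)}$ by \eqref{eq:liouville} and \eqref{eq:bezout}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Fix a circle $\Sigma=\{|z|=r_0\}$ with $0<r_0<1/e$ on which $\gamma'\ne0$. Let
$\mu$ be normalized arc length on $\Sigma$. For every $z_i\in\CC$ we have
$\int-\log|z-z_i|\,d\mu\le-\log r_0$. So there is a fixed integer $\kappa$
such that, in the notation of Lemma~\ref{lem:analytic},
\begin{equation}\label{eq:mean}
  \int-\log|f|\,d\mu\le\kappa b .
\end{equation}
Put $\av Z=\int-\log|Z(\gamma(z))|\,d\mu$. Then
\begin{equation}\label{eq:av}
  \ord_\Gamma Z\le\av Z\le\kappa\ord_\Gamma Z,\qquad
  \av Z\le\sum m_i\av V_i+C\deg Z .
\end{equation}
The first inequality is clear. The second is \eqref{eq:mean} for
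$f(z)=R^{-D}F_{\gamma(z)}(a)/\|F\|$, with $a$ chosen in the unit polydisc to
make $b=\ord_\Gamma Z$. The third is Gelfond's inequality, and it holds
equally for a decomposition of $Z$ over $\CC$.

We prove by descending induction on $r=n,\dots,1$ that
\begin{equation}\label{eq:claim}
  \av Z\le C\,\sz(Z)^{n/r}\qquad\text{for all cycles $Z$ of codimension $r$.}
\end{equation}
For two fixed distinct points $\omega,\omega'\in\Gamma$, the function
$\delta_\omega+\delta_{\omega'}$ is a norm on $\CC^{n+1}$. So every point of
$\PP^n(\CC)$ has order at most $C$ along $\Gamma$, and \eqref{eq:av} gives the
case $r=n$.

Let $r<n$. By \eqref{eq:additive} and \eqref{eq:av} it suffices to show that
$\ord_\Gamma V\le C\,\sz(V)^{n/r}$ for irreducible $V$. If $V$ lies in
$\{X_0=0\}$, then $\|F_\omega\|=\|F\|$ and $\ord_\Gamma V=D\log R$. If $V$ lies
in a proper invariant variety, the bound is the $D$-property.

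In the remaining case take $E$ from Lemma~\ref{lem:derivative} and put
$\tau=\sz(E)$. Let $f=e^{-C\tau}E\circ\gamma$, with $C$ chosen so that
$|f|\le1$, and define $b$ as before. We have
$(\xi E)\circ\gamma=\chi\cdot(E\circ\gamma)'$, and $\chi$ is bounded on
$\Sigma$. So Cauchy's estimate gives $|\xi E|\le e^{C\tau-b}$ on
$\gamma(\Sigma)$. By \eqref{eq:mean} and Markov's inequality,
$|f|\ge e^{-2\kappa b}$ on a set $\Sigma'\subseteq\Sigma$ of measure at least
$1/2$. Therefore $Q=(\xi E)^{2\kappa}$ satisfies
\[
  |Q|\le e^{C\tau}|E|\qquad\text{on }\gamma(\Sigma').
\]
If $f\equiv0$, this holds trivially with $\Sigma'=\Sigma$.

Homogenize $E$ and $Q$ to a common degree $N\le C\tau$, large enough for
Lemma~\ref{lem:metric} to apply on $\gamma(\Sigma')$. Put $Z=V\cdot\dv Q$. The
function $-\log|Z(\gamma(z))|$ is non-negative on $\Sigma$, and on $\Sigma'$ it
is at least $\ord_\Gamma V-CN\sz(V)$. By \eqref{eq:bezout},
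$\sz(Z)\le CN\sz(V)\le C\,\sz(V)^{(r+1)/r}$. The induction hypothesis now
gives
\[
  \ord_\Gamma V\le2\av Z+CN\sz(V)
  \le C\,\sz(Z)^{n/(r+1)}+C\,\sz(V)^{(r+1)/r}\le C\,\sz(V)^{n/r}.
\]
This proves \eqref{eq:claim}.

Finally let $p\in\Z[x]$ have degree $D\ge1$, the constant case being trivial.
The cycle $Z=\dv p$ has an integral Chow form $F$, obtained by evaluating the
homogenization of $p$ at $u_0\wedge\dots\wedge u_{n-1}$. Thus
$\sz(Z)\le C\,\sz(p)$, $\|F\|\ge1$ and $F_\omega=\pm\det(a_{ij})^Dp(\omega)$.
So $|Z(\omega)|\le e^{CD}|p(\omega)|$, and
$\ord_\Gamma p\le\av Z+CD\le C\,\sz(p)^n$. \qed

\section{Appendix: Calculations Relating to the Explicit Exponents}

Nothing here is needed for Theorems~\ref{thm:main} and~\ref{thm:explicit}.
Let $\rho>0$ and let $T$ be large. Theorem~\ref{thm:explicit} with
$\lambda=2T^\rho$ gives $CT^{\nu_0}$ discs of total diameter less than
$e^{-T^\rho}$, where
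\[
  \nu_0=n(k+2+k\rho)/\Delta .
\]
The corresponding exponent in \cite[\S6.2]{BHKS} is
\[
  \nu=(n-k-\alpha+1)\Lambda,\qquad
  \Lambda=\frac{c_2}{c_1}\max\Big(c_1,\frac1\alpha,\frac\rho\theta\Big).
\]
The parameters of \cite[\S6.1]{BHKS} satisfy $c_2/c_1>k+1$,
$c_2(\varepsilon-\eta)>1$, $\eta>(k+1)\theta$ and
$(k+1)\alpha+\varepsilon<\Delta$. Hence $\Lambda\alpha>k+1$ and
$\Lambda\varepsilon>1+(k+1)^2\rho$, and so
\[
  \nu\ge\frac{n-k+1}{\Delta}\,\Lambda(\Delta-\alpha)
  >\frac{n-k+1}{\Delta}\big(k^2+k+1+(k+1)^2\rho\big).
\]
Using $n-k+1\ge3n/4$ for $k\ge2$, we see that $\nu>\nu_0$ whenever $k\ge1$ or
$\rho\ge1$.

There remains the case $k=0$, $\rho<1$, in which $\nu>(n+1)/(n-1)$. For
$\xi\ne0$ it is covered by the classical Schneider--Lang argument \cite{La},
which gives
\[
  \#\Gamma_0(T)\le C\,T^{(n+1)/(n-1)} .
\]
Indeed, by Proposition~\ref{prop:lower} applied to the norm of a component of
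$\xi$, the field has finitely many zeros on $\Gamma$. Also $\chi$ is bounded
on $\overline{D_{1/e}}\cap\{\gamma'\ne0\}$, because at a zero of $\gamma'$ the
map $\xi\circ\gamma$ vanishes to higher order than $\gamma'$. Suppose that
$\Gamma_0(T)$ contains $s=\lceil AT^{(n+1)/(n-1)}\rceil$ points where
$\xi\ne0$. By Lemma~\ref{lem:siegel}, some $p\ne0$ of size
$N\le C(sT)^{1/n}$ vanishes at them.

Let $U$ be the number of zeros of $p\circ\gamma$ in $\overline{D_{1/2}}$, so
that $s\le U\le CN^n$. The factorization in Lemma~\ref{lem:analytic} gives
$|p\circ\gamma|\le e^{CN}(4/5)^U$ on $\overline{D_{1/2}}$. At one of the $s$
points, say $\omega$, the order of vanishing is $j\le U/s\le CT$. Cauchy's
estimate and a direct computation give
\[
  0<|\xi^jp(\omega)|\le e^{CN+Cj\log s}(4/5)^U,\qquad
  \sz(\xi^jp)\le C(N+j\log s).
\]
Liouville's inequality $\log|\xi^jp(\omega)|\ge-CT\,\sz(\xi^jp)$ now yields
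$U\le CT(N+j\log s)$. Hence $s\le CT(N+\log s)$, which is false for large $A$.

For the zero field with $k=0$ and $\rho<1$ we claim only the exponent $\nu_0$.
We note that \cite[\S6.4.2]{BHKS} counts $CN^{n-k-\alpha}$ exceptional discs
for $p_N$, whereas the results invoked there give $CN^n$. With the latter
count $\nu$ becomes $(n+1)\Lambda$, which exceeds $\nu_0$ in this case too.

\end{document}
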